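\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\A{{\cal A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Deterministic Parallel Algorithms for Matrix Completion
and Module Problems over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a smallest generating set of a module, and an isomorphism
between two modules, can be constructed deterministically in
polylogarithmic depth with polynomially many operations, over every field.
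No polynomial is factored, and the field need not be perfect. This
parallelizes theorems of Ivanyos, Karpinski and Saxena and of Brooksbank
and Luks. The main tool is one explicit rational curve on which every
linear space of matrices attains its generic rank up to a logarithmic
factor. With it, a greedy step recovers an inverse logarithmic fraction of
the missing rank instead of a single unit.

We also determine how well maximum rank matrix completion can be
approximated over a fixed finite field $\F_q$. The ratio
$1-1/q-\varepsilon$ is achievable in deterministic polynomial time, while
$1-1/q+\varepsilon$ is NP-hard. The exact completion problem for general
matrix spaces is not resolved here.
\end{abstract}

\section{Introduction}

Let $B_0,\ldots,B_m$ be matrices of the same shape over a field $\F$.
{\em Matrix completion} asks for values $x_i\in\F$ that make the rank of
$B_0+x_1B_1+\cdots+x_mB_m$ as large as possible. The rank of this matrix
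over $\F(x_1,\ldots,x_m)$ is its {\em generic rank}. When $B_0=0$ we also
call it the generic rank of the space spanned by the $B_i$. The problem
goes back to Edmonds \cite{Edm67}. Over large fields a random assignment
attains the generic rank \cite{Lov79}, so randomized algorithms solve the
problem in polylogarithmic parallel time. Over fields of constant size
the problem is NP-hard \cite{BFS99}.

Ivanyos, Karpinski and Saxena \cite{IKS10} gave deterministic greedy
algorithms for two cases: coefficient matrices of rank one, and the spaces
that arise when one looks for generators of a module. Later work treated
unknown rank one generators \cite{IKQS15}, the noncommutative rank
\cite{GGOW20,IQS18} and approximation of the generic rank \cite{BJP18}.
These algorithms are sequential. Recently Chatterjee, Ghosh, Gurjar, Raj
and Thierauf \cite{CGGRT26} placed linear matroid intersection and the
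computation of the noncommutative rank in NC. Their theorem can be used to
decide whether a module is cyclic, but it does not by itself produce a
generator. We consider the constructive problems.

\smallskip
{\bf The model:}
An {\em NC algorithm over $\F$} is a uniform family of circuits of
polynomial size and polylogarithmic depth, built from field operations,
zero tests and Boolean gates. It is supplied with a sufficiently long
polynomial-size list of distinct elements of $\F$, or with all of $\F$ if
the field is smaller than that. Ranks, kernels, characteristic polynomials
and solutions of linear systems can be computed in this model
\cite{BGH82,Ber84,Mul87}. Over $\Q$ and over each fixed finite field, our
NC algorithms are also NC algorithms in the Boolean sense.

\smallskip
{\bf Completion in large steps:}
Let $L$ be a space of linear maps from $U$ to $V$, of generic rank $r$.
For $h\in L$, let $L_h$ be the space of maps $\ker h\to V/hU$ induced by
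the elements of $L$. If $L_h\neq0$, then the rank of $h$ can be raised
over a large field \cite[Lemma 2.2]{IKS10}. We call $L$
{\em $\kappa$-incrementable} if, for every $h\in L$, the generic rank of
$L_h$ is at least $(r-\rk h)/\kappa$. This is a quantitative form of the
local rank incrementing property proposed at the end of \cite{IKS10}.

\begin{theorem}\label{thm-nc}
Let $L$ be spanned by $m$ given matrices with at most $N$ rows and at most
$N$ columns, and let $r$ be its generic rank. Suppose that an element
$\gamma\in\F^*$ of multiplicative order at least $4mN^2$ is given.
There is a deterministic NC algorithm that finds $h\in L$ with
$\rk h\ge r/2$. If $L$ is $\kappa$-incrementable for a given
polylogarithmic $\kappa$, then it finds $h\in L$ with $\rk h=r$.
\end{theorem}

Nothing is assumed about the ranks of the given matrices. The proof, in
Section~\ref{sec-curve}, counts the zeros and poles of a folded Wronskian.
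This way of counting is due to Guruswami and Kopparty \cite{GK16}. It is
also the basis of \cite{CGGRT26} and of the variant in \cite{KS26}. Those
two papers test the rank of a larger auxiliary matrix. We combine the count
with a degree bound for the row and column spaces of a rational matrix, and
so obtain scalar values for the variables.

\smallskip
{\bf Small fields:}
A completion over an extension field of polynomial size can be brought down
to $\F_q$ at the cost of a factor $1-1/q$ in the rank. We need this for
modules. It also locates the approximation threshold of matrix completion,
for which Buss, Frandsen and Shallit \cite{BFS99} had excluded an
approximation scheme unless ${\rm P}={\rm NP}$.

\begin{theorem}\label{thm-small}
Fix a prime power $q$ and $\varepsilon>0$. For a linear matrix over $\F_q$
of generic rank $r$, a completion over $\F_q$ of rank at least
$(1-1/q-\varepsilon)r$ can be found in deterministic polynomial time, and
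one of rank at least $(1-1/q)r/2$ can be found in NC. It is NP-hard to
approximate the largest rank of a completion over $\F_q$ within the factor
$1-1/q+\varepsilon$.
\end{theorem}

The polynomial time algorithm and the hardness statement are short
deductions from \cite{BJP18,DKSS13,Has01}. The averaging inequality behind
the descent appears in Moshkovitz and Zhu \cite{MZ26}. The step we add is
to average over a subspace of only logarithmic dimension.

\smallskip
{\bf Preliminaries about modules:}
A {\em module} is a space $V=\F^n$ together with a finite list of
$n\times n$ matrices. These matrices and the identity generate the
{\em enveloping algebra} $\A$. Vectors $v_1,\ldots,v_\ell$ {\em generate}
$V$ if $\A v_1+\cdots+\A v_\ell=V$, and $V$ is {\em cyclic} if one vector
suffices. A {\em homomorphism} between modules with lists $(S_i)$ and
$(S_i')$ is a linear map $\phi$ with $\phi S_i=S_i'\phi$ for all $i$.
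Finding an isomorphism is therefore the simultaneous similarity problem.

\smallskip
{\bf Generators and isomorphisms:}
Our main result is proved in Section~\ref{sec-mod}.

\begin{theorem}\label{thm-mod}
Over every field there are deterministic NC algorithms that
\begin{itemize}
\item[1)] find a generating set of minimum size of a given module;
\item[2)] decide whether two given modules are isomorphic, and construct
an isomorphism if they are.
\end{itemize}
\end{theorem}

Deterministic polynomial time algorithms over arbitrary fields were given
in \cite{IKS10} for the first task and by Brooksbank and Luks \cite{BL08}
for the second. Both followed work of Chistov, Ivanyos and Karpinski
\cite{CIK97} over special fields. These algorithms may take linearly many
successive steps. The closest parallel work known to us is Eberly's
\cite{Ebe91} on decomposing algebras over finite fields and number fields,
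which relies on factoring polynomials.

\section{Matrix Completion along a Curve}\label{sec-curve}

Let $B_1,\ldots,B_m$, $N$ and $\gamma$ be as in Theorem~\ref{thm-nc}. Put
\[
C_i=\{\gamma^{2iN-j}:0\le j<N\},\qquad
\xi_i(t)=\sum_{c\in C_i}\frac1{t-c},\qquad
B(t)=\sum_{i=1}^m\xi_i(t)B_i .
\]
The curve $(\xi_1,\ldots,\xi_m)$ does not depend on the matrices. We will
show that $B(t)$ has large rank over $\F(t)$.

For a nonzero rational function $f$, let $\ord f$ be its order of vanishing
at infinity, that is, the degree of the denominator minus the degree of the
numerator. The order of a nonzero vector is the least order of its nonzero
entries. We use two elementary facts. First, $f$ has at least $\ord f$
finite poles, counted with multiplicity over the algebraic closure. Second,
if a square matrix has at most a simple pole at $c$, with residue of rank
$k$, then its determinant has a pole of order at most $k$ at $c$.

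\begin{lemma}\label{lem-wr}
Let $U_1,\ldots,U_m$ be subspaces of $\F^a$, where $a\le N$. Let
\[
u(t)=\sum_{i=1}^m\sum_{c\in C_i}\frac{u_c}{t-c}\neq0,
\qquad u_c\in U_i\ \text{ for } c\in C_i ,
\]
and let $Z$ be the span of the vectors $u_c$. Then
\[
\dim Z\cdot\ord u\le 2N\sum_{i=1}^m\dim(U_i\cap Z).
\]
\end{lemma}

\begin{proof}
Put $z=\dim Z$ and write $u$ in a basis of $Z$. A linear form over $\F$
that annihilates $u$ annihilates all its residues. Hence the $z$
coordinates of $u$ are linearly independent over $\F$. By Gaussian
elimination on their expansions in $1/t$, we may choose the basis so that
their orders $e_1,\ldots,e_z$ are distinct. Each $e_k$ lies between
$\ord u\ge1$ and $mN$. Consider
\[
\Delta(t)=\det\big(u(t),u(\gamma t),\ldots,u(\gamma^{z-1}t)\big).
\]
The coefficient of $t^{-(e_1+\cdots+e_z)}$ in $\Delta$ is a nonzero
multiple of the Vandermonde determinant of the distinct elements
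$\gamma^{-e_1},\ldots,\gamma^{-e_z}$. So $\Delta\neq0$ and
$\ord\Delta=\sum_ke_k\ge z\ord u$.

Since $z\le N$, the finite poles of $\Delta$ lie in the sets
$C_i'=\{\gamma^{2iN-j}:0\le j<2N\}$, which are pairwise disjoint. At a
point of $C_i'$, every column has at most a simple pole, with residue in
$U_i\cap Z$. The pole of $\Delta$ there has order at most
$\dim(U_i\cap Z)$. Counting the poles gives the inequality.
\end{proof}

The next lemma says that if $B(t)$ has small rank, then the images of the
$B_i$, or those of their transposes, are concentrated on a subspace.

\begin{lemma}\label{lem-conc}
Let $s=\sum_i\rk B_i>0$ and $\rho=\rk B(t)$. After possibly transposing all
the $B_i$, there is a subspace $Z\neq0$ with
\[
\sum_{i=1}^m\dim(\im B_i\cap Z)\ge\frac{s}{4\rho}\dim Z .
\]
\end{lemma}

\begin{proof}
The residue of $B(t)$ at $c\in C_i$ is $B_i$, so $\rho\ge1$. Let $a$ be the
number of rows. The polynomial vectors in the column space of $B(t)$ form
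a submodule of $\F[t]^a$ of rank $\rho$. Its quotient is torsion free, so
it is a direct summand. Let the columns of $E(t)$ be a basis of it. Then
$E$ has a polynomial left inverse $E^+$, and in particular $E(c)$ is
injective for every $c$. We take the basis column reduced \cite{For75}.
This means that its column degrees $d_1,\ldots,d_\rho$ add up to the
largest degree $d$ of a $\rho\times\rho$ minor of $E$. Define $G(t)$, its
right inverse $G^+$ and the number $d'$ in the same way for the row space.
Then
\[
B=EMG,\qquad M=E^+BG^+,
\]
where $M$ is a nonsingular $\rho\times\rho$ matrix over $\F(t)$.

The matrix $M$ has no finite poles outside the sets $C_i$. At $c\in C_i$ it
has at most a simple pole, with residue of rank at most $\rk B_i$. Hence
$\ord\det M\le Ns$. Every $\rho\times\rho$ minor of $B$ is the product of a
minor of $E$, of $\det M$ and of a minor of $G$, and it vanishes at
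infinity. Taking minors of $E$ and $G$ of largest degree gives
$d+d'\le Ns$. After transposing if necessary, $d\le Ns/2$.

Taking residues in $B=EMG$ shows that $\im B_i\subseteq\im E(c)$ for
$c\in C_i$. The vectors
\[
w(t)=\sum_{i}\sum_{c\in C_i}\frac{w_c}{t-c},\qquad
w_c\in\F^\rho,\quad E(c)w_c\in\im B_i,
\]
therefore form a space of dimension $Ns$ over $\F$. Put
$D=\lceil Ns/(2\rho)\rceil$. Require, for every $k$, that the $k$th
coordinate of $w$ vanish at infinity to order at least $d_k+D$. This
amounts to
\[
\sum_k(d_k+D-1)=d+\rho(D-1)<Ns
\]
homogeneous linear equations, so there is a solution $w\neq0$.

The vector $u=Ew$ is nonzero and satisfies $\ord u\ge D\ge1$. Its finite
poles are simple and lie in the sets $C_i$, with residues in $\im B_i$. As
it vanishes at infinity, it is the sum of its principal parts. Now apply
Lemma~\ref{lem-wr} with $U_i=\im B_i$, and note that
$D/(2N)\ge s/(4\rho)$.
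\end{proof}

\begin{proposition}\label{pro-curve}
Let $r$ be the generic rank of $\sum_ix_iB_i$, and put
$\Lambda=4(1+\ln(mN))$. Then $\rk B(\tau)\ge r/\Lambda$ for some $\tau$ in
\[
T=\{\gamma^{2mN+j}:1\le j\le mN^2+1\}.
\]
\end{proposition}

\begin{proof}
We may assume $r>0$. Let $\rho=\rk B(t)$. Take $Z$ from
Lemma~\ref{lem-conc}, put $z=\dim Z$, and compose all the $B_i$, transposed
if necessary, with the quotient map by $Z$. The generic rank drops by at
most $z$. The rank on the curve does not grow. The sum $s$ of the ranks
drops by $\sum_i\dim(\im B_i\cap Z)$, so it is multiplied by at most
$1-z/(4\rho)$. In particular $z\le4\rho$.

Repeat this until $s=0$. The same estimates hold at every step with the
original $\rho$. Let $z_1,\ldots,z_k$ be the dimensions that occur. Before
the last step $s$ is still positive, so
\[
1\le mN\exp\big(-(z_1+\cdots+z_{k-1})/(4\rho)\big).
\]
It follows that $r\le z_1+\cdots+z_k\le4\rho\ln(mN)+4\rho=\Lambda\rho$.

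A nonzero $\rho\times\rho$ minor of $B(t)$ has a numerator of degree at
most $\rho mN\le mN^2$. The set $T$ consists of $mN^2+1$ distinct points,
none of which is a pole. The minor is nonzero at one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nc}]
Start with $h=0$. In one round, compute in parallel the ranks of
\[
h+\lambda B(\tau),\qquad \tau\in T,\quad
\lambda\in\{1,\gamma,\ldots,\gamma^N\},
\]
and replace $h$ by one of these matrices of largest rank.

Let $g$ be the generic rank of $L_h$. Apply Proposition~\ref{pro-curve} to
the maps $\ker h\to V/hU$ induced by the $B_i$. For some $\tau\in T$, the
map induced by $B(\tau)$ has rank $\rho\ge g/\Lambda$. In suitable bases,
$h+\lambda B(\tau)$ has a submatrix
\[
\begin{pmatrix}I_{\rk h}+\lambda P&\lambda Q\\ \lambda R&\lambda I_\rho
\end{pmatrix}.
\]
Its determinant is $\lambda^\rho f(\lambda)$, where $f(0)=1$ and
$\deg f\le\rk h\le N$. One of the $N+1$ values of $\lambda$ is not a root.
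So the round raises the rank by at least $g/\Lambda$.

Passing from $L$ to $L_h$ deletes $\rk h$ rows and $\rk h$ columns, so
$g\ge r-2\rk h$. As long as the integer $r-2\rk h$ is positive, each round
multiplies it by at most $1-2/\Lambda$. After $O(\Lambda\log(2N))$ rounds
we have $\rk h\ge r/2$. If $L$ is $\kappa$-incrementable, each round
multiplies $r-\rk h$ by at most $1-1/(\kappa\Lambda)$. Then
$O(\kappa\Lambda\log(2N))$ rounds give $\rk h=r$.
\end{proof}

The coefficient of $B_i$ in the output is a sum of terms
$\lambda\xi_i(\tau)$, one for each round. It is thus a rational expression
in $\gamma$ over the prime field, determined by the choices made in the
rounds. Over $\Q$ we take $\gamma=2$, and all the coefficients have
polynomial bit length.

\section{Matrix Completion over Small Fields}\label{sec-small}

\subsection{Descent from an extension field}

We use the multiplicity form of the Schwartz--Zippel lemma \cite{DKSS13}:
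the multiplicities of a nonzero polynomial $f\in\F_q[z_1,\ldots,z_d]$ at
the points of $\F_q^d$ add up to at most $q^{d-1}\deg f$.

\begin{lemma}\label{lem-desc}
Let $A(x)=B_0+\sum_ix_iB_i$ be a linear matrix over $\F_q$. Let $\K$ be an
extension of $\F_q$ with basis $\theta_1,\ldots,\theta_d$, and let
$a=\sum_k\theta_ka_k\in\K^m$ with $a_k\in\F_q^m$. Then one of the at most
$|\K|$ points $b$ in the $\F_q$-span of $a_1,\ldots,a_d$ satisfies
$\rk A(b)\ge(1-1/q)\rk A(a)$.
\end{lemma}

\begin{proof}
Put $\rho=\rk A(a)$. Choose a $\rho\times\rho$ submatrix of
$A(\sum_kz_ka_k)$ that is nonsingular at $z=\theta$. Its determinant $f$ is
a nonzero polynomial over $\F_q$ of degree at most $\rho$. So $f$ has
multiplicity at most $\rho/q$ at some $z\in\F_q^d$. If the submatrix has
corank $c$ at $z$, then constant row operations make $c$ of its rows vanish
at $z$, and the multiplicity is at least $c$. Hence $c\le\rho/q$.
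\end{proof}

If $q$ is polynomially bounded, then there is an extension $\K$ of
polynomial size with $|\K|>4mN^2$. Such a field and a generator $\gamma$ of
$\K^*$ can be found in NC by exhaustive search. All the points in
Lemma~\ref{lem-desc} can then be tested in parallel.

\subsection{The approximation threshold}

\begin{proof}[Proof of Theorem~\ref{thm-small}]
Let $L$ be the span of $B_0,\ldots,B_m$ over a sufficiently large extension
$\K$ of polynomial size. Its generic rank is $r$. The algorithm of
\cite{BJP18} finds $h\in L$ of rank at least $(1-\varepsilon)r$ in
deterministic polynomial time. Theorem~\ref{thm-nc} finds $h\in L$ of rank
at least $r/2$ in NC. For all but at most $N+1$ values $\lambda\in\K$, the
matrix $h+\lambda B_0$ has rank at least $\rk h$ and a nonzero coefficient
at $B_0$. Dividing by that coefficient gives a completion over $\K$.
Lemma~\ref{lem-desc} now yields both algorithms.

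For the hardness statement we use H{\aa}stad's theorem for the additive
group of $\F_q$ \cite{Has01}. For every $\delta>0$ it is NP-hard to
distinguish systems of linear equations over $\F_q$ in which a fraction
$1-\delta$ of the equations can be satisfied from systems in which at most
a fraction $1/q+\delta$ can be satisfied. Given equations $\ell_j(x)=b_j$
for $j=1,\ldots,k$, form the diagonal matrix with the entries
$\ell_j(x)-b$, for all $j$ and all $b\neq b_j$. A satisfied equation
contributes $q-1$ to the rank, and an unsatisfied one contributes $q-2$.
The largest rank is at least $k(q-1-\delta)$ in the first case and at most
$k((q-1)^2/q+\delta)$ in the second. The ratio of these bounds tends to
$1-1/q$ as $\delta\to0$.
\end{proof}

\section{Generators and Isomorphisms of Modules}\label{sec-mod}

Both parts of Theorem~\ref{thm-mod} reduce to finding a generator of a
cyclic module. We first pass to a semisimple quotient, and then show that
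the completion problem for that quotient is $1$-incrementable.

\subsection{Preliminaries: the enveloping algebra and its radical}

The algebra $\A$ is spanned by the words of length at most $n^2$ in the
given matrices. From a basis consisting of words for the span of the words
of length at most $k$, we get one for length $2k$ by selecting a basis
among the pairwise products. So a basis of $\A$ can be computed in NC. Over
$\Q$ it has polynomial bit length.

The radical $J$ of $\A$ is its largest nilpotent ideal. The module $V/JV$
is semisimple. A vector generates $V$ exactly when its image generates
$V/JV$. See \cite{Pie82} for these facts and for the structure of
semisimple modules. In characteristic zero, $J$ is the kernel of the form
$(a,b)\mapsto\tr(ab)$ on $\A$, and so it is found by solving one linear
system.

In characteristic $p$ we use the chain of ideals of Cohen, Ivanyos and
Wales \cite{CIW97}. Computing this chain involves $p$th roots. We avoid
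them by changing the module. Let $\sigma$ raise every entry of a matrix or
vector to the $p$th power. Write $\sigma^eV$ for the module on $\F^n$
obtained by applying $\sigma^e$ to the given matrices. A field embedding
preserves ranks, so
\begin{equation}\label{eq-twist}
v\text{ generates }V\iff\sigma^e(v)\text{ generates }\sigma^eV .
\end{equation}

\begin{lemma}\label{lem-rad}
In characteristic $p$ one can compute in NC an integer $e=O(\log^2n)$, the
module $\sigma^eV$, and a basis of the radical of its enveloping algebra.
\end{lemma}

\begin{proof}
Extend scalars to the algebraic closure, and denote the extended algebra by
$\overline\A$. Let $S_1,\ldots,S_k$ be the distinct composition factors of
the extended module, with multiplicities $m_1,\ldots,m_k$. The map
$\overline\A\to\prod_i\End_{\overline\F}(S_i)$ is onto, and its kernel is
the radical. Let $I_j$ be the ideal of those elements that annihilate $S_i$
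whenever $p^j\nmid m_i$. Then $I_0=\overline\A$, and $I_j$ is the radical
as soon as $p^j>n$.

For $a\in I_j$ put $\tau_j(a)=\sum_{p^j\mid m_i}(m_i/p^j)\tr(a|S_i)$. Then
\[
\det(I+Xa)=\Big(\prod_{p^j\mid m_i}\det(I+Xa|S_i)^{m_i/p^j}\Big)^{p^j}.
\]
So the coefficient $c_j(a)$ of $X^{p^j}$ in $\det(I+Xa)$ equals
$\tau_j(a)^{p^j}$. The trace form of a full matrix algebra is
nondegenerate. Hence $a\in I_j$ lies in $I_{j+1}$ if and only if
$\tau_j(ab)=0$ for all $b\in\overline\A$.

Suppose that we have bases $(a_\mu)$ of $I_j$ and $(b_\nu)$ of
$\overline\A$, both with entries in $\F$. Then $\sum_\mu x_\mu a_\mu$ lies
in $I_{j+1}$ if and only if the elements $y_\mu=x_\mu^{p^j}$ satisfy
\[
\sum_\mu y_\mu\,c_j(a_\mu b_\nu)=0\qquad\text{for all }\nu .
\]
This is a linear system over $\F$. As $y$ runs through a basis of its
solutions, the matrices $\sum_\mu y_\mu\sigma^j(a_\mu)$ form a basis of
$\sigma^j(I_{j+1})$ with entries in $\F$. Since $\sigma$ is an automorphism
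of $\overline\F$, this is the ideal with index $j+1$ of the module
$\sigma^jV$. Replace $V$ by $\sigma^jV$ and continue.

There are $O(\log n)$ stages, and in each of them $p^j\le n$. At the end we
have a basis over $\F$ of the radical of the extended algebra. Its
$\F$-span is a nilpotent ideal of the enveloping algebra and contains every
nilpotent ideal. So it is the radical.
\end{proof}

\subsection{Large greedy steps in semisimple modules}

For $u\in V$ define $\mu_u:\A\to V$ by $\mu_u(a)=au$. Its image is $\A u$
and its kernel is the annihilator $\Ann(u)$. The next lemma is a
quantitative version of the greedy lemma in \cite{CIK97} and
\cite[Lemma 4.2]{IKS10}. It shows that one step can close the whole gap.

\begin{lemma}\label{lem-gap}
Let $V$ be semisimple, let $r=\max_{v\in V}\dim\A v$, let $u\in V$, and let
$W$ be a submodule with $V=\A u\oplus W$. Then
\[
\dim\A(u+w)=\dim\A u+\dim\Ann(u)w\qquad\text{for all }w\in W,
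\]
and some $w\in W$ satisfies $\dim\Ann(u)w=r-\dim\A u$.
\end{lemma}

\begin{proof}
The projection along $W$ maps $\A(u+w)$ onto $\A u$, with kernel
$\Ann(u)w$. This proves the formula.

The algebra $\A$ is semisimple. Let $S_i$ run through its simple modules,
and let $m_i$, $s_i$ and $d_i$ be the multiplicities of $S_i$ in $\A$, $V$
and $\A u$. Every cyclic submodule of $V$ is a quotient of $\A$, so
$r\le\sum_i\min(m_i,s_i)\dim S_i$. The multiplicities of $S_i$ in $\Ann(u)$
and $W$ are $m_i-d_i$ and $s_i-d_i$. Hence there is a homomorphism
$\Ann(u)\to W$ whose image has dimension
\[
\sum_i(\min(m_i,s_i)-d_i)\dim S_i\ge r-\dim\A u .
\]
As $\Ann(u)$ is a direct summand of $\A$, this homomorphism extends to
$\A$. It therefore has the form $a\mapsto aw$ with $w\in W$. The formula
gives the opposite inequality.
\end{proof}

\begin{proposition}\label{pro-cyc}
Over every field there is an NC algorithm that finds a generator of a given
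module whenever the module is cyclic.
\end{proposition}

\begin{proof}
Let $V'=\sigma^eV$ be as in Lemma~\ref{lem-rad}. In characteristic zero put
$V'=V$ and read $\sigma^e$ as the identity. Let $\A$ now denote the
enveloping algebra of $V'$, let $J$ be its radical, and put $Y=V'/JV'$.
Assume that $V$ is cyclic. By (\ref{eq-twist}), so are $V'$ and $Y$.
Lemma~\ref{lem-gap} applies to $Y$, because replacing $\A$ by its image in
$\End_\F(Y)$ changes none of the subspaces in that lemma. Put $m=n$,
$N=n^2$ and $D=4mN^2$.

{\em Large fields.} Suppose that $|\F|>D^2$. Fewer than $D^2$ nonzero
elements have order less than $D$. So among $D^2+1$ supplied elements we
find a nonzero $\gamma$ of order at least $D$. The element
$\gamma'=\sigma^e(\gamma)$ has the same order.

Let $B_i:\A\to Y$ be the map $\mu_y$, where $y$ is the image of the $i$th
standard basis vector of $V'$. The span $L$ of the $B_i$ consists of all
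the maps $\mu_u$ with $u\in Y$, and it has generic rank $\dim Y$. For
$h=\mu_u$ and $w$ in a complementary submodule of $\A u$, the map
$\ker h\to Y/\A u$ induced by $\mu_w$ has rank $\dim\Ann(u)w$. By
Lemma~\ref{lem-gap}, $L$ is $1$-incrementable.

Run the algorithm of Theorem~\ref{thm-nc} with $\gamma'$. Its coefficient
vector $v'\in\F^n$ generates $Y$, and hence $V'$. The entries of $v'$ are
rational expressions in $\gamma'$ over the prime field. Evaluating the same
expressions at $\gamma$ gives a vector $v$ with $\sigma^e(v)=v'$. By
(\ref{eq-twist}), $v$ generates $V$.

{\em Small fields.} Suppose that $|\F|\le D^2$. Start with $u=0$ in $Y$. In
each round, solve a linear system for a projection of $Y$ onto $\A u$ that
commutes with $\A$, and let $W$ be its kernel. The maps
\[
\Ann(u)\to W,\qquad a\mapsto aw\qquad(w\in W)
\]
form a linear space. By Lemma~\ref{lem-gap}, its generic rank is at least
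$g=\dim Y-\dim\A u$. Apply Proposition~\ref{pro-curve} over an extension
field of polynomial size, and then Lemma~\ref{lem-desc}. This gives a
vector $w\in W$, defined over $\F$, with $\dim\Ann(u)w\ge g/(2\Lambda)$.
Replace $u$ by $u+w$. By Lemma~\ref{lem-gap}, the gap $g$ is multiplied by
at most $1-1/(2\Lambda)$.

After $O(\log^2(2n))$ rounds, $u$ generates $Y$. Lift it to $V'$ and apply
$\sigma^{-e}$, which exists and can be tabulated because $\F$ is a small
finite field. The result generates $V$.
\end{proof}

Both versions stop after a prescribed number of rounds on every input, and
one rank computation checks the answer. Over $\Q$ every rank computation
involves only the bases of $\A$ and $JV'$ and a coefficient vector of
polynomial bit length. So the algorithm is in Boolean NC.

\subsection{The algorithms}

\begin{proof}[Proof of Theorem~\ref{thm-mod}]
1) We may assume $V\neq0$. For $1\le\ell\le n$, make $V^\ell$ a module by
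letting the given matrices act diagonally and adding the $\ell^2$ block
matrix units. Its enveloping algebra is the algebra of $\ell\times\ell$
matrices over $\A$. The vector $(v_1,\ldots,v_\ell)$ generates the
submodule $(\A v_1+\cdots+\A v_\ell)^\ell$. So the generators of $V^\ell$
are exactly the generating $\ell$-tuples of $V$. Apply
Proposition~\ref{pro-cyc} for all $\ell$ in parallel, and return the tuple
for the least $\ell$ that succeeds.

2) We use the reduction of \cite{CIK97}. Given modules $V$ and $W$, solve
linear systems for bases of the space $H=\Hom(V,W)$ of module homomorphisms
and of the algebra ${\cal E}=\Hom(W,W)$. Composition makes $H$ an
${\cal E}$-module. Suppose that an isomorphism $\phi$ exists. Then
$H={\cal E}\phi$. An element $a\phi$ generates $H$ if and only if
${\cal E}a={\cal E}$, that is, if and only if $a$ is invertible. Thus $H$
is cyclic and every generator of it is an isomorphism. Apply
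Proposition~\ref{pro-cyc} to $H$. If it returns an invertible map, output
that map. Otherwise the modules are not isomorphic.
\end{proof}

\section{Concluding remarks}

These results fall short of the two goals that matter most in this area.
One is a deterministic polynomial time algorithm for matrix completion over
large fields. The other is an NC algorithm for skew-symmetric coefficient
matrices of rank two, a case that contains matching in general graphs. For
that special case a quasi-NC algorithm is known \cite{ST17}.

Our method does not reach either goal, for a specific reason. It uses only
the maps from $\ker h$ to $V/hU$, which correspond to augmenting paths of
length one. In a semisimple module these account for all of the missing
rank. In a graph they may account for none of it.

It also remains open whether a matrix of maximum rank can be found
efficiently over $\F_2$ in a space spanned by unknown matrices of rank one.
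The algorithm of \cite{IKQS15} finds one over an extension field, and
Lemma~\ref{lem-desc} guarantees only half of its rank over $\F_2$.

\end{document}
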